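\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\def\Aut{{\rm Aut}}
\def\desc{{\rm desc}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\K{\mathcal{K}}
\def\D{\mathcal{D}}
\def\T{\mathcal{T}}

\title{Classification of the locally finite descendant-homogeneous digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We classify the connected, locally finite, vertex-transitive, descendant-homogeneous digraphs with an arbitrary prescribed descendant set $\Gamma$. If there are any, then there is a least one, and they correspond bijectively to the finitely supported functions from a set defined in terms of $\Gamma$ to the non-negative integers. For infinite in-valency, the invariant we use remains complete under finiteness conditions on $\Gamma$, but not in general.
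\end{abstract}

\section{Introduction}
\subsection{Background}

Cherlin \cite{cherlin} determined the countable digraphs in which every isomorphism between finite subdigraphs extends to an automorphism. Amato and Truss \cite{AT} introduced a variant, \emph{descendant-homogeneity}, in which the finite subdigraphs are replaced by finite unions of descendant sets. Their motivating example was the highly arc-transitive digraph with which Evans \cite{evans} answered a question of Cameron, Praeger and Wormald \cite{CPW}.

In a vertex-transitive digraph all descendant sets are copies of one rooted digraph $\Gamma$. The classification problem is to find, for each $\Gamma$, all the descendant-homogeneous digraphs in which it occurs. Amato, Evans and Truss \cite{AET} solved this when $\Gamma$ is a regular tree of finite valency $q>1$. The answer is a chain $D_2,D_3,\ldots,D_\infty$, indexed by a bound on the number of vertices with the same out-neighbours. They also gave a construction of one example for more general $\Gamma$. The detailed structure theory of descendant sets, in \cite{amato} and \cite{AE}, assumes high arc-transitivity or distance transitivity, and under those assumptions $\Gamma$ is tree-like.

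Here we solve the problem for all locally finite digraphs, with no hypothesis on $\Gamma$ (Theorem \ref{main}). Locally finite digraphs are the main setting of \cite{CPW}. For some other symmetry conditions the locally finite examples can be listed: see \cite{macpherson} for distance-transitive graphs, and \cite{GM,hamann} for connected-homogeneous digraphs. The present class is far larger. Every connected, locally finite, vertex-transitive graph can be recovered from the descendant set of one of its members (Example \ref{cone}), so $\Gamma$ has to remain a parameter. We show that, once $\Gamma$ is known, the rest of the digraph is determined by a finitely supported integer-valued function, and we determine exactly which functions occur. One consequence is that a single descendant set determines the whole digraph whenever the automorphism group has no homomorphism onto $\Z$ (Corollary \ref{rigid}).

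The invariant of \cite{AET} counts vertices with the same out-neighbours. This is not enough for general $\Gamma$, because a digraph can also branch at infinity. We therefore count \emph{primes}, which include both vertices and classes of infinite directed paths. The counting is suggested by \cite{AET} and by Matlis's description of injective modules over Noetherian rings \cite{matlis}, and our use of maximal partial embeddings follows Baer \cite{baer}. The main theorem needs no chain condition, and intersections of descendant sets need not be finitely generated. Instead, we show that local finiteness forces all branching to take place at primes.

The digraphs $D_n$ have infinite in-valency, so they fall outside our main theorem, and we do not classify all examples of infinite in-valency. In the last section we classify them under finiteness conditions on $\Gamma$ (Theorem \ref{noeth}). We also show that our invariant fails for them in general (Theorem \ref{sharp}).

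\subsection{Notation and Terminology}

Digraphs have no loops or multiple edges, but may have directed cycles. Subdigraphs are induced, and connectedness and distance refer to the underlying graph. A digraph is \emph{locally finite} if all in-valencies and out-valencies are finite.

If there is a directed path, possibly of length $0$, from $v$ to $w$, then $w$ is a \emph{descendant} of $v$ and $v$ is an \emph{ancestor} of $w$. The descendants of $v$ form the digraph $\desc(v)$, with root $v$. A digraph \emph{has descendant set} $\Gamma$ if each $\desc(v)$ is isomorphic to $\Gamma$ as a rooted digraph. We write $A\leq E$, and call $A$ \emph{descendant-closed}, if $\desc(v)\subseteq A$ for all $v\in A$. Such an $A$ is \emph{finitely generated} if it is a finite union of descendant sets.

By an \emph{embedding} we always mean an isomorphism onto a descendant-closed subdigraph. Equivalently, it is an injection which maps the out-neighbours of each vertex onto those of its image. So if embeddings of $A_1,A_2\leq E$ agree on $A_1\cap A_2$, and their union is injective, then their union is an embedding. A countable digraph $D$ is \emph{descendant-homogeneous} if every embedding into $D$ of a finitely generated $A\leq D$ extends to an automorphism.

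If $A\leq B_1,B_2$, the \emph{free amalgam} of $B_1$ and $B_2$ over $A$ is their union, taken disjointly over $A$, with no further edges. A non-empty set $P$ of vertices is \emph{directed} if any two of its members have a common descendant in $P$. A digraph is \emph{confluent} if its vertex set is directed.

We write $\D(\Gamma)$ for the class of connected, locally finite, vertex-transitive, descendant-homogeneous digraphs with descendant set $\Gamma$.

\section{Amalgamation classes}
\subsection{Primes and multiplicities}

\begin{definition}
A \emph{prime} of a digraph $E$ is a directed set $p$ which contains all ancestors of its members, but does not contain the whole of any descendant set.
\end{definition}

In a rooted tree without leaves, the primes are the finite and infinite directed paths starting at the root. In general the complement of a prime is descendant-closed.

If $A\leq E$, then $p\mapsto p\cap A$ is a bijection from the primes of $E$ which meet $A$ to the primes of $A$. Its inverse is given by taking ancestors. We identify corresponding primes, and say that $p$ \emph{lies in} $A$ if it meets $A$. In particular, $p$ lies in $\desc(v)$ exactly when $v\in p$. With this convention an embedding $f$ sends each prime $p$ lying in its domain to a prime $f(p)$.

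\begin{definition}
Let $p,p'$ be primes of $E,E'$ respectively. A \emph{chart} from $p$ to $p'$ is an embedding $f:\desc(v)\to E'$ with $v\in p$ and $f(p)=p'$. If one exists, then $p$ and $p'$ have the same \emph{type}. If $E=E'$ and some chart fixes $\desc(v)\setminus p$ pointwise, then $p$ and $p'$ are \emph{parallel}, and we call that chart a \emph{witness}.
\end{definition}

A chart or witness remains one when we \emph{shrink} it, that is, restrict it to $\desc(w)$ for some $w\in p\cap\desc(v)$. As primes are directed, we can shrink so that $w$ is a descendant of any given vertex of $p$, and $f(w)$ is a descendant of any given vertex of $p'$. Thus charts can be composed after shrinking, and both relations are equivalence relations. Also, primes lying in $A\leq E$ are parallel in $A$ if and only if they are parallel in $E$.

\begin{lemma}\label{basic}
Let $p$ be a prime.

{\rm (a)} If $q_1,\ldots,q_m$ are primes and none contains $p$, then every $v\in p$ has a descendant in $p\setminus(q_1\cup\cdots\cup q_m)$.

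{\rm (b)} If $v\in p$, then $\desc(v)$ contains an edge $(w,y)$ with $w\in p$ and $y\notin p$.

{\rm (c)} No prime parallel to $p$ properly contains $p$.
\end{lemma}

\begin{proof}
For (a), choose a vertex in each $p\setminus q_i$, and take a common descendant in $p$ of these vertices and $v$. Part (b) holds because $\desc(v)\not\subseteq p$. For (c), let $f:\desc(v)\to E$ be a witness from $p$ to $p'$. Then $\desc(v)\setminus p=\desc(f(v))\setminus p'$, so this set is disjoint from $p'$. But if $p\subsetneq p'$, then (a), applied to $p'$, shows that it meets $p'$.
\end{proof}

Fix a rooted digraph $\Gamma$, and let $\T$ be the set of types of its primes. If $E$ has descendant set $\Gamma$, then every prime of $E$ has its type in $\T$. The \emph{multiplicity} $n_E(\tau)$ of $\tau\in\T$ is the supremum of the sizes of the parallel classes of type $\tau$ in $E$. If $E$ is descendant-homogeneous, then charts extend to automorphisms, so every parallel class of type $\tau$ has size exactly $n_E(\tau)$.

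\subsection{The classification result}

A type $\tau\in\T$ is \emph{discrete} if, for each out-neighbour $x$ of the root of $\Gamma$, only finitely many primes of $\Gamma$ of type $\tau$ omit $x$. A function $n$ from $\T$ to the positive integers is \emph{admissible} if $n\geq n_\Gamma$ and
\[
\{\tau\in\T \mid n(\tau)>n_\Gamma(\tau)\}
\]
is a finite set of discrete types. These notions depend only on $\Gamma$.

\begin{theorem}\label{main}
Let $\Gamma$ be any rooted digraph for which $\D(\Gamma)$ is non-empty. Then $D\mapsto n_D$ is a bijection from the isomorphism classes in $\D(\Gamma)$ to the admissible functions. For $D,D'\in\D(\Gamma)$, there is an embedding of $D$ in $D'$ if and only if $n_D\leq n_{D'}$.
\end{theorem}

So $\D(\Gamma)$ has a least member, whose multiplicity function is $n_\Gamma$. The difference $n_D-n_\Gamma$ may be any finitely supported function from the discrete types to $\N=\{0,1,2,\ldots\}$.

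We now define the amalgamation classes which produce these digraphs. A \emph{duplication} in $E$ is an embedding $f:\desc(v)\to E$ which omits $v$ from its image and fixes
\[
I=\desc(v)\cap f(\desc(v))
\]
pointwise. Its \emph{support} is $P=\desc(v)\setminus I$. Note that $f(P)$ is disjoint from $\desc(v)$. For $w\in P$, the restriction of $f$ to $\desc(w)$ is a duplication with support $P\cap\desc(w)$. We call $E$ \emph{regular} if every duplication in $E$ has such a restriction with directed support.

\begin{definition}
For a function $n$ on $\T$, let $\K_n$ be the class of regular, confluent digraphs $E$ with descendant set $\Gamma$ and $n_E\leq n$.
\end{definition}

Members of $\K_n$ need not be finitely generated. Each defining condition concerns only finitely many descendant sets at a time. Hence $\K_n$ is closed under non-empty descendant-closed subdigraphs and under unions of $\leq$-chains. The digraph corresponding to an admissible $n$ will be the unique member of $\K_n$ which has no proper extension in $\K_n$.

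\section{Proof of the main theorem}

We first show that $n_D$ is admissible and determines $D$. In Lemmas \ref{confluent}--\ref{admissible} and Proposition \ref{embed}, $D$ is a member of $\D(\Gamma)$.

\begin{lemma}\label{confluent}
The digraph $D$ is confluent. Every embedding into $D$ of a non-empty $A\leq D$ extends to an automorphism.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ is not confluent. Then $D$ has vertices $x,y$ with disjoint descendant sets. Also $\Gamma$ contains two disjoint copies of itself, so it is infinite. For each $y'\in\desc(y)$, take the identity on $\desc(x)$ together with an isomorphism $\desc(y)\to\desc(y')$ sending $y$ to $y'$. This extends to an automorphism. So infinitely many vertices are at the same distance from $x$, contrary to local finiteness.

Thus $\Gamma$ is confluent, and it follows that having a common descendant is a transitive relation on $D$. It holds between adjacent vertices, so it is universal.

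For the second statement, write $A$ as the union of an increasing sequence of non-empty finitely generated $A_i\leq D$. Extend the restriction of the embedding to $A_i$ to an automorphism $g_i$. The $g_i$ all agree at some vertex. Since $D$ is connected and locally finite, a subsequence converges pointwise to an automorphism, which is the required extension.
\end{proof}

The next lemma shows that branching in $D$ can be detected at primes.

\begin{lemma}\label{regular}
The digraph $D$ is regular and its multiplicities are finite. In particular, $D\in\K_{n_D}$.
\end{lemma}

\begin{proof}
Let $f:\desc(v)\to D$ be a duplication, with $I$ and $P$ as above. By confluence, $I\neq\varnothing$. Suppose that no restriction of $f$ has directed support. Then each vertex of $P$ has two descendants in $P$ with no common descendant in $P$. Keep one of them and repeat the argument at the other. This gives $w_1,w_2,\ldots\in P$ such that the sets $P\cap\desc(w_i)$ are pairwise disjoint.

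The map which is the identity on $I\cup\bigcup_{j<i}\desc(w_j)$ and is $f^{-1}$ on $f(\desc(w_i))$ is an embedding. Extend it to an automorphism $g_i$. Then $g_i(v)$ is an ancestor of $w_j$ for $j<i$. It is not an ancestor of $w_i$, since $v$ is not an ancestor of $f(w_i)$. So the vertices $g_i(v)$ are distinct. They are all at the same distance from any given vertex of $I$, which is impossible. Hence $D$ is regular.

Now let $p_1,\ldots,p_m$ be distinct parallel primes. By Lemma \ref{basic}(a),(c), we can choose witnesses $f_i$ from $p_1$ to $p_i$ with a common domain $\desc(v)$, such that $f_i(v)\notin p_j$ for $j\neq i$. Take an edge $(w,y)$ in $\desc(v)$ with $w\in p_1$ and $y\notin p_1$. Each $f_i$ fixes $y$, and $f_i(w)$ belongs to $p_i$ but to no other $p_j$. So $m$ is at most the in-valency of $y$.
\end{proof}

\begin{lemma}\label{admissible}
The function $n_D$ is admissible.
\end{lemma}

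\begin{proof}
Clearly $n_D\geq n_\Gamma$. Call a prime \emph{excessive} if its type $\tau$ has $n_D(\tau)>n_\Gamma(\tau)$. Let $(v,x)$ be an edge, and let $p_1,\ldots,p_m$ be distinct excessive primes which contain $v$ and omit $x$. Number them so that $p_j\not\subseteq p_i$ whenever $j<i$. We show that $m$ is at most the in-valency of $x$.

The parallel class of $p_i$ is too large to lie in $\desc(v)$, so it has a member $p_i'$ which omits $v$. Let $f_i$ be a witness from $p_i'$ to $p_i$. The part of its domain on which it is not required to be the identity is contained in $p_i'$. That part is therefore disjoint from $\desc(v)$, and is mapped into $p_i$. So the union of $f_i$ with the identity on $\desc(v)\setminus p_i$ is an embedding. Extend it to an automorphism $g_i$.

As $g_i$ fixes $x$, the vertex $g_i(v)$ is an in-neighbour of $x$. Since $v\notin p_i'$, we have $g_i(v)\notin p_i$. If $j<i$, then $v$ has a descendant in $p_j\setminus p_i$, and $g_i$ fixes it, so $g_i(v)\in p_j$. Therefore $g_1(v),\ldots,g_m(v)$ are distinct, which proves the bound.

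It follows that only finitely many excessive primes of $\Gamma$ omit an out-neighbour of the root. So the type of any excessive prime is discrete. By Lemma \ref{basic}(b), every type is represented by a prime of $\Gamma$ which omits some out-neighbour of the root. So the excessive primes have only finitely many types.
\end{proof}

\begin{proposition}\label{embed}
Let $E\in\K_{n_D}$ and $\varnothing\neq A\leq E$. Then every embedding $\varphi:A\to D$ extends to an embedding of $E$. In particular, $E$ embeds in $D$.
\end{proposition}

\begin{proof}
By Zorn's lemma we may assume that $\varphi$ has no proper extension to a descendant-closed subdigraph of $E$. Suppose that there is a vertex $v\in E\setminus A$. By confluence, $A\cap\desc(v)\neq\varnothing$. Embed $\desc(v)$ in $D$ in any way, and compose with an automorphism given by Lemma \ref{confluent}. This yields an embedding $\psi:\desc(v)\to D$ which agrees with $\varphi$ on $A\cap\desc(v)$.

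By maximality, $\varphi\cup\psi$ is not injective. So $\psi(w)\in\varphi(A)$ for some $w\in\desc(v)\setminus A$. Then $\varphi^{-1}\psi$ maps $\desc(w)$ into $A$ and fixes $A\cap\desc(w)$ pointwise. It is thus a duplication with support $\desc(w)\setminus A$. As $E$ is regular, we may choose $w$ so that this support is directed. Let $p$ be the set of ancestors of its vertices. Then
\[
p\cap A=\varnothing\qquad\text{and}\qquad \desc(w)\setminus p=A\cap\desc(w).
\]
Every descendant set meets $A$, so $p$ is a prime. Let $\tau$ be its type, and put $q=\psi(p)$.

Suppose that $q'$ is parallel to $q$ and lies in $\varphi(A)$. Shrink a witness $h$ from $q$ to $q'$ so that its domain is contained in $\psi(\desc(w))$ and its image in $\varphi(A)$. Then $\varphi^{-1}h\psi$ is a witness from $p$ to $\varphi^{-1}(q')$. The prime $\varphi^{-1}(q')$ lies in $A$, so it differs from $p$. As $n_E\leq n_D$, there are at most $n_D(\tau)-1$ such primes $q'$.

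The parallel class of $q$ has exactly $n_D(\tau)$ members, so some member $q'$ is disjoint from $\varphi(A)$. Take a witness $h$ from $q$ to this $q'$, with domain $\psi(\desc(u))$ for some $u\in p\cap\desc(w)$. The embedding $h\psi$ agrees with $\varphi$ on $A\cap\desc(u)$, and maps the rest of $\desc(u)$ into $q'$. So $\varphi\cup h\psi$ is an embedding of $A\cup\desc(u)$. This contradicts maximality, and hence $A=E$.

For the last statement, take $A$ to be a single descendant set.
\end{proof}

If $D,D'\in\D(\Gamma)$ and $n_D\leq n_{D'}$, then $D$ embeds in $D'$ by Lemma \ref{regular} and Proposition \ref{embed}. The converse is clear. If $n_D=n_{D'}$, then each embeds in the other. By Lemma \ref{confluent}, every embedding of $D'$ into itself is onto, so $D\cong D'$.

\medskip

It remains to realise each admissible function. Fix one, $n$, and fix $D_0\in\D(\Gamma)$. By Lemma \ref{regular}, $\Gamma$ is regular and its parallel classes are finite. Thus $\Gamma\in\K_n$.

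\begin{lemma}\label{amalg}
Let $B_1,B_2\in\K_n$, and let $\varphi:A\to B_2$ be an embedding, where $\varnothing\neq A\leq B_1$. Then there are $C\in\K_n$ with $B_2\leq C$ and an embedding $B_1\to C$ extending $\varphi$.
\end{lemma}

\begin{proof}
Extend $\varphi$ as far as possible with image in $B_2$, using Zorn's lemma, and then regard it as an inclusion. Let $C$ be the free amalgam of $B_1$ and $B_2$ over $A$. It has descendant set $\Gamma$. It is confluent, because every vertex has a descendant in $A$.

No duplication $f$ in $C$ has support $P$ with $P\subseteq B_1\setminus A$ and $f(P)\subseteq B_2\setminus A$. For otherwise the rest of its domain would be contained in $B_1\cap B_2=A$, and $f$ would give a proper extension of $\varphi$. By taking inverses, the same holds with $B_1$ and $B_2$ exchanged.

So any duplication $f$ has a vertex $w$ in its support such that $w$ and $f(w)$ belong to the same $B_i$. The restriction of $f$ to $\desc(w)$ is a duplication in $B_i$, and so has a restriction with directed support. Hence $C$ is regular.

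Finally, suppose that a parallel class in $C$ lies neither wholly in $B_1$ nor wholly in $B_2$. Then it has members $p\subseteq B_1\setminus A$ and $p'\subseteq B_2\setminus A$. A witness from $p$ to $p'$ is a duplication of the kind just excluded. Therefore $n_C\leq n$.
\end{proof}

The upper restrictions on an admissible function are used in the next lemma.

\begin{lemma}\label{locfin}
Every $E\in\K_n$ is locally finite.
\end{lemma}

\begin{proof}
The out-valency is that of $D_0$. Call a prime \emph{special} if its type $\tau$ has $n(\tau)>n_{D_0}(\tau)$. There are finitely many such types, and they are discrete. So there is an integer $k$ such that, for any edge $(v,x)$ of $E$ or $D_0$, at most $k$ special primes contain $v$ and omit $x$.

Write $\Sigma(w)$ for the set of special primes of $E$ containing $w$, and fix $x\in E$. If $v$ is an in-neighbour of $x$ and $\Sigma(x)\subseteq\Sigma\subseteq\Sigma(v)$, put
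\[
E_\Sigma=\{w\in E\mid \Sigma(w)\subseteq\Sigma\}.
\]
This set is descendant-closed and contains $x$. All special primes lying in it also lie in $\desc(v)$, so their multiplicities in $E_\Sigma$ are bounded by $n_\Gamma\leq n_{D_0}$. For the other types we have $n\leq n_{D_0}$. Thus $E_\Sigma\in\K_{n_{D_0}}$. By Proposition \ref{embed} we can fix, for each such $\Sigma$, an embedding $\theta_\Sigma:E_\Sigma\to D_0$.

For each in-neighbour $v$ of $x$, list $\Sigma(v)\setminus\Sigma(x)$ as $p_1,\ldots,p_l$, so that $p_j\not\subseteq p_i$ for $j<i$. Here $l\leq k$. We claim that, given $p_1,\ldots,p_{j-1}$, there are only finitely many possibilities for $p_j$ as $v$ varies.

Put $\Sigma=\Sigma(x)\cup\{p_1,\ldots,p_{j-1}\}$. By Lemma \ref{basic}(a), there is $w\in p_j\cap\desc(v)$ which belongs to no $p_i$ with $i>j$. Then
\begin{equation}\label{inside}
\desc(w)\setminus p_j\subseteq E_\Sigma .
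\end{equation}
By Proposition \ref{embed}, there is an embedding $\psi:\desc(v)\to D_0$ which agrees with $\theta_\Sigma$ on $E_\Sigma\cap\desc(v)$. The special prime $q=\psi(p_j)$ omits $\theta_\Sigma(x)$ and contains its in-neighbour $\psi(v)$. As $D_0$ is locally finite, there are finitely many possibilities for $q$.

Suppose that a second choice $v',p_j',w',\psi'$ gives the same $q$. Let $u\in q$ be a common descendant of $\psi(w)$ and $\psi'(w')$. By (\ref{inside}), both $\psi^{-1}$ and $(\psi')^{-1}$ agree with $\theta_\Sigma^{-1}$ on $\desc(u)\setminus q$. So $(\psi')^{-1}\psi$, restricted to $\desc(\psi^{-1}(u))$, is a witness from $p_j$ to $p_j'$. Parallel classes in $E$ are finite, and the claim follows.

Since $l\leq k$, there are therefore only finitely many possibilities for $\Sigma(v)$. For each of them, $v$ belongs to $E_{\Sigma(v)}$. This digraph embeds in $D_0$, so it contains only finitely many in-neighbours of $x$.
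\end{proof}

\begin{lemma}\label{petals}
If $\tau\in\T$ and $m\leq n(\tau)$ is a positive integer, then some finitely generated $B\in\K_n$ has a parallel class of type $\tau$ and size $m$.
\end{lemma}

\begin{proof}
Let $p$ be a prime of $\Gamma$ of type $\tau$. Its parallel class is finite. So by Lemma \ref{basic} there is $v\in p$ which belongs to no other member of that class. Let $B$ be the free amalgam of $m$ copies $\Gamma_1,\ldots,\Gamma_m$ of $\desc(v)$ over the non-empty set $N=\desc(v)\setminus p$. Then $B$ is confluent and has descendant set $\Gamma$. The sets $P_i=\Gamma_i\setminus N$ are parallel primes of type $\tau$.

Let $f:\desc(w)\to B$ be a duplication. If some $u$ in its support belongs to the same $\Gamma_i$ as $f(u)$, then regularity of $\Gamma$ gives a restriction with directed support. Otherwise the support is contained in some $P_i$, and its image in $P_j$ with $j\neq i$. The rest of $\desc(w)$ is then contained in $N$. So the support is $P_i\cap\desc(w)$, which is directed. Hence $B$ is regular.

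A parallel class lying in a single $\Gamma_i$ satisfies the bound $n_\Gamma\leq n$. A prime which meets $N$ lies in every $\Gamma_i$, so any other parallel class has members $q\subseteq P_i$ and $q'\subseteq P_j$ with $i\neq j$. If $\desc(w)$ is the domain of a witness from $q$ to $q'$, then $\desc(w)\setminus q\subseteq\Gamma_i\cap\Gamma_j=N$. This forces $q=P_i$. By the choice of $v$, the class of $P_i$ is exactly $\{P_1,\ldots,P_m\}$. So $n_B\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only existence remains to be shown. Members of $\K_n$ are connected, and locally finite by Lemma \ref{locfin}, so they are countable. Some $D\in\K_n$ has no proper extension in $\K_n$. For otherwise we could build a strictly increasing $\leq$-chain of length $\omega_1$, and its union would be an uncountable member.

By Lemma \ref{amalg}, if $B\in\K_n$ and $\varnothing\neq A\leq B$, then every embedding $A\to D$ extends to an embedding $B\to D$. Take $B=D$. The image of the extension is isomorphic to $D$, so it has no proper extension in $\K_n$, and hence equals $D$. Thus $D$ is descendant-homogeneous. As its rooted descendant sets are all isomorphic, it is also vertex-transitive. So $D\in\D(\Gamma)$.

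Finally, each $B\in\K_n$ embeds in $D$, as we see by taking $A$ to be one descendant set. Lemma \ref{petals} now gives $n_D=n$.
\end{proof}

A digraph has \emph{property Z} if it has a homomorphism onto the two-way infinite directed path.

\begin{corollary}\label{rigid}
Let $D\in\D(\Gamma)$. Suppose that $\Aut(D)$ has no homomorphism onto $\Z$, or that $D$ is edge-transitive and does not have property Z. Then every member of $\D(\Gamma)$ is isomorphic to $D$.
\end{corollary}

\begin{proof}
Otherwise, by Theorem \ref{main}, there is a discrete type $\tau$. Let $\Sigma(v)$ be the set of primes of type $\tau$ containing $v$. For an edge $(v,x)$ we have $\Sigma(x)\subseteq\Sigma(v)$, and the difference is finite. Fix a vertex $\alpha$. As $D$ is connected, we may define
\[
h(v)=|\Sigma(v)\setminus\Sigma(\alpha)|-|\Sigma(\alpha)\setminus\Sigma(v)|.
\]
Then $h(g(v))=h(g(\alpha))+h(v)$ for $g\in\Aut(D)$, so $g\mapsto h(g(\alpha))$ is a homomorphism to $\Z$. By Lemma \ref{basic}(b), $h(v)>h(x)$ for some edge $(v,x)$, so this homomorphism is non-zero. If $D$ is edge-transitive, then $h$ decreases by the same positive integer $c$ along every edge, and $-h/c$ gives property Z. In either case we have a contradiction.
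\end{proof}

\section{Further results}
\subsection{Infinite in-valency}

We use the following form of Fra\"{\i}ss\'e's theorem \cite[Theorem 2.2]{AET}. The \emph{age} of a digraph is the class of finitely generated digraphs which embed in it. Suppose that a class of countable, finitely generated digraphs satisfies these conditions:
\begin{enumerate}
\item[(1)] it is closed under isomorphism and has countably many isomorphism types;
\item[(2)] it is closed under finitely generated descendant-closed subdigraphs;
\item[(3)] it has the amalgamation property for embeddings;
\item[(4)] between any two members there are only countably many embeddings, up to automorphisms of the target.
\end{enumerate}
Then it is the age of a countable descendant-homogeneous digraph, its \emph{limit}. Any countable descendant-homogeneous digraph is determined by its age.

Let $\D^*(\Gamma)$ be the class of countable, connected, vertex-transitive, descendant-homogeneous digraphs with descendant set $\Gamma$. Under finiteness conditions on $\Gamma$, multiplicities classify this class too, and all upper restrictions on them disappear.

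\begin{theorem}\label{noeth}
Suppose that $\Gamma$ has no directed cycles, that its descendant-closed subsets are finitely generated, and that its parallel classes are finite. If $\D^*(\Gamma)$ is non-empty, then $D\mapsto n_D$ is a bijection from its isomorphism classes to the functions $n:\T\to\{1,2,\ldots,\aleph_0\}$ with $n\geq n_\Gamma$.
\end{theorem}

\begin{proof}
In a finitely generated digraph with descendant set $\Gamma$, all descendant-closed subsets are finitely generated and all parallel classes are finite. If $\Gamma$ were not confluent, it would contain infinitely many disjoint descendant sets, and their union would not be finitely generated. So $\Gamma$ is confluent, and, as in Lemma \ref{confluent}, so is each $D\in\D^*(\Gamma)$. Similarly, a sequence $w_1,w_2,\ldots$ as in Lemma \ref{regular} cannot exist, so $D$ is regular.

Let $\K_n'$ consist of the empty digraph and the finitely generated members of $\K_n$. The proof of Proposition \ref{embed} applies to $D\in\D^*(\Gamma)$ and $E\in\K'_{n_D}$, with two changes. The set $A\cap\desc(v)$ is now finitely generated, so descendant-homogeneity replaces Lemma \ref{confluent}. If $n_D(\tau)=\aleph_0$, we use the fact that only finitely many members of a parallel class lie in $\varphi(A)$. Thus the age of $D$ is $\K'_{n_D}$, and $n_D$ determines $D$.

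Conversely, let $n\geq n_\Gamma$. The proof of Lemma \ref{amalg} gives (3) for $\K_n'$; to amalgamate over the empty digraph, amalgamate over a copy of $\Gamma$ instead. Condition (2) is clear. As $\D^*(\Gamma)$ is non-empty, \cite[Theorem 4.1 and Lemma 4.2]{AET} give (1) and (4) for the class of all finitely generated digraphs with descendant set $\Gamma$ in which any two descendant sets have finitely generated intersection. That class contains $\K_n'$. The limit of $\K_n'$ belongs to $\D^*(\Gamma)$, and has multiplicity function $n$ by the proof of Lemma \ref{petals}.
\end{proof}

Local finiteness cannot simply be omitted from the uniqueness statement in Theorem \ref{main}.

\begin{theorem}\label{sharp}
There is a digraph $\Gamma$ of out-valency $3$ such that $\D^*(\Gamma)$ contains $2^{\aleph_0}$ non-isomorphic digraphs with the same multiplicity function.
\end{theorem}

\begin{proof}
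The vertices of $\Gamma$ are the finite words in $a,b$, and the out-neighbours of $w$ are $wa$, $wb$ and $wab$. The only edge among these three is $(wa,wab)$, so they can be told apart. Hence the maps $v\mapsto va$ and $v\mapsto vb$ are defined in any digraph with descendant set $\Gamma$, and commute with embeddings. So an embedding of a finitely generated digraph is determined by the images of its generators. A prime of $\Gamma$ is the set of prefixes of a finite or infinite word.

Consider paths $x_0,x_1,\ldots$ with $\{x_ia,x_ib\}=\{x_{i+1},s_i\}$. Call a digraph with descendant set $\Gamma$ \emph{sparse} if, whenever such a path avoids $\desc(y)$, the set $\{i\mid s_i\in\desc(y)\}$ has density zero.

Sparseness is preserved by free amalgamation of $B_1$ and $B_2$ over a finitely generated $A$. To see this, we may assume that $x_0\in B_1$ and $y\in B_2$. If the path enters $A$, then its tail is in $B_2$, which is sparse. If it does not, then every $s_i\in\desc(y)$ belongs to $A$. We then apply sparseness of $B_1$ to each of the finitely many generators of $A$.

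For $S\subseteq\N$ of density zero, form $B_S$ from two copies of $\Gamma$ by identifying the two copies of $\desc(a^ib)$ for each $i\in S$. Then $B_S$ is sparse, since each set of indices in the definition is finite or contained in a translate of $S$. Close $\{B_S\}$ under isomorphism, finitely generated descendant-closed subdigraphs and free amalgams. The resulting class satisfies (1)--(4), because there are only countably many embeddings between any two of its members. Its limit $D_S$ is sparse and vertex-transitive.

In $D_S$, any two vertices with disjoint descendant sets have a common in-neighbour, since this holds for $va$ and $vb$. For any two vertices there is a third whose descendant set is disjoint from both of theirs. So $D_S$ is connected.

Free amalgamation of copies of $\Gamma$ over $\desc(a)\cup\desc(b)$ shows that primes given by finite words have multiplicity $\aleph_0$ in $D_S$. Suppose that a prime $p$ given by an infinite word is parallel to some $p'\neq p$. Take a witness $f:\desc(v)\to D_S$ with $f(v)\notin p$. The path from $v$ along $p$ avoids $\desc(f(v))$, but all its vertices $s_i$ belong to that set. This contradicts sparseness, so these primes have multiplicity $1$.

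Thus all the $D_S$ have the same multiplicity function. The $2^{\aleph_0}$ digraphs $B_S$ are pairwise non-isomorphic, and only countably many of them embed in any one countable digraph. The result follows.
\end{proof}

\subsection{Examples and further remarks}

We first carry out the classification for one family of descendant sets which are not tree-like.

\begin{example}
Let $k\geq2$, and let $\Gamma$ be $\N^k$ with an edge from $x$ to $x+e_i$ for each standard basis vector $e_i$. Its automorphisms are the permutations of the coordinates. Its primes are the sets
\[
\{x\mid x_i\leq c_i\text{ for all }i\in F\},\qquad \varnothing\neq F\subseteq\{1,\ldots,k\},\quad c_i\in\N,
\]
and the type of such a prime is determined by, and determines, $|F|$. A witness in $\Gamma$ fixes a descendant set pointwise, so it is the identity. Hence $n_\Gamma=1$. The only discrete type is $|F|=1$.

Let $L_m$ be the tree with out-valency $1$ and in-valency $m$. Its Cartesian power $L_m^k$ has descendant set $\Gamma$, and is descendant-homogeneous. Indeed, let $f$ be an embedding of a non-empty $A\leq L_m^k$. On each descendant set, $f$ permutes the $k$ edge directions. By confluence this permutation is constant, and we may assume that it is trivial. Two vertices have the same $i$th coordinate exactly when they reach a common descendant without using direction $i$. So $f$ acts coordinatewise, by embeddings of descendant-closed subtrees of $L_m$. These extend to automorphisms of $L_m$.

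A prime of $L_m^k$ with $|F|=1$ is given by a direction and a vertex $t$ of $L_m$. The primes parallel to it are given by the same direction and the $m$ vertices with the same out-neighbour as $t$. By Theorem \ref{main}, therefore, $\D(\Gamma)$ consists precisely of the digraphs $L_m^k$ for $m\geq1$.

By Dickson's lemma, all descendant-closed subsets of $\Gamma$ are finitely generated. So Theorem \ref{noeth} applies, and $\D^*(\Gamma)$ is parametrised by all $k$-tuples from $\{1,2,\ldots,\aleph_0\}$.
\end{example}

The last example shows how varied the descendant sets covered by Theorem \ref{main} are.

\begin{example}\label{cone}
Let $X$ be any connected, locally finite, vertex-transitive graph. Define a digraph $D$ on $X\times\Z$ as follows. There are \emph{short} edges from $(x,i)$ to $(y,i+1)$ whenever $y$ is equal or adjacent to $x$. There are \emph{long} edges from $(x,i)$ to $(x,i+2)$ and $(x,i+3)$. Then $D$ is connected, locally finite and vertex-transitive.

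Every non-empty $A\leq D$ contains a final segment of each column $\{x\}\times\Z$. The difference between the levels of the ends of an edge is the greatest length of a directed path between them. Two vertices are in the same column exactly when they reach a common descendant by long edges. It follows that every embedding $A\to D$ has the form $(x,i)\mapsto(g(x),i+c)$, with $g\in\Aut(X)$ and $c\in\Z$.

So $D$ is descendant-homogeneous, and $\Aut(D)\cong\Aut(X)\times\Z$. Moreover, $X$ can be recovered from any one descendant set of $D$: its vertices are the columns, and its edges are given by the short edges between distinct columns. A list of all $\Gamma$ with $\D(\Gamma)\neq\varnothing$ would therefore include a list of all connected, locally finite, vertex-transitive graphs.
\end{example}

\end{document}
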